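\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\um}{\underline{\mu}}

\begin{document}

\begin{center}
\large\bf A short proof of the $4n^2$-inequality\\
for complete intersection singularities
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
Pukhlikov's $4n^2$-inequality for generic complete intersection
singularities is proved using a single blow up. An elementary
estimate for the resultant of two polynomials replaces the
resolution of the maximal singularity and the technique of counting
multiplicities. The lower bound on the dimension improves by one and
becomes optimal for hypersurface singularities.

Bibliography: 13 titles.
\end{quote}\vspace{0.3cm}


{\bf 1. Statement of the result.} We consider a complete
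intersection singularity $(X,o)$ of codimension $l$ and type
$\um=(\mu_1,\dots,\mu_l)$, generic as defined in Sec.~2, such that
$$
\dim X=M\geqslant l+\mu_1+\dots+\mu_l+2.
$$
This note gives a short proof of the following fact.\vspace{0.1cm}

{\bf Theorem.} {\it Let $\Sigma$ be a mobile linear system on $X$ and
$n$ a positive rational number. If the point $o$ is the centre of a
non-canonical singularity of the pair $(X,\frac1n\Sigma)$, then for
general $D_1,D_2\in\Sigma$ the cycle $Z=(D_1\circ D_2)$ of their
scheme-theoretic intersection satisfies}
\begin{equation}\label{main}
\mult_oZ>4n^2\mult_oX.
\end{equation}

{\bf Remark 1.} (i) The hypothesis says that some exceptional
divisor $E$ over $X$ with centre $o$ satisfies the Noether-Fano
inequality $\ord_E\Sigma>n\cdot a(E,X)$, where $a(E,X)$ denotes the
discrepancy. This is the case when the pair is canonical outside $o$
and not canonical at $o$.\vspace{0.1cm}

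(ii) For such pairs and $M\geqslant l+\mu_1+\dots+\mu_l+3$, the
inequality (\ref{main}) is the main theorem of Pukhlikov's paper
\cite{P17}. That theorem is therefore contained in the one above. For
non-singular points the inequality is also due to Pukhlikov
\cite{P00}, and Corti gave another proof \cite{Co}. Analogues for
three-dimensional singular points, which lie outside our range of
dimensions, can be found in \cite{KOP,CCO}.\vspace{0.1cm}

(iii) Two ideas are taken from \cite{P17}. One is to produce a centre
of large dimension on the blow up of $o$ by inversion of adjunction
(Proposition 1). The other is to bound multiplicities along that
centre by the estimate of Pukhlikov, Cheltsov and Suzuki (Proposition
2), which is quoted in \cite{P17} and proved here.

From there the proof in \cite{P17} splits into two cases. The first
uses the argument of the $8n^2$-inequality. The second uses the
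resolution of the singularity, its oriented graph and the technique
of counting multiplicities. Both rest on \cite[Chapter 2]{P13}. We
replace all of this by Proposition 3, which is proved by factoring
polynomials in one variable.\vspace{0.1cm}

(iv) The idea of studying a complete intersection of codimension two
through its projection to a divisor comes from Pukhlikov \cite{P02}
and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. The earlier
results closest to Proposition 3 are \cite[Theorem 1.1]{dFEM} and
Corti's local inequalities \cite[Section 3]{Co}. We do not use them;
the pointwise estimate (\ref{roots}) takes their place.\vspace{0.3cm}


{\bf 2. Generic singularities and log pairs.} Let
$X\subset{\mathbb C}^{M+l}$ be defined near the origin $o$ by
$l\geqslant1$ analytic equations with initial forms $q_1,\dots,q_l$
of degrees $\mu_1,\dots,\mu_l\geqslant2$. Write
$$
\mu=\mu_1\cdots\mu_l,\qquad |\um|=\mu_1+\dots+\mu_l,
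$$
and $X_L=X\cap L$ for a linear subspace $L\ni o$.\vspace{0.1cm}

{\bf Definition 1.} The singularity $(X,o)$ is {\it generic} if, for
a general linear subspace $P\ni o$ of dimension $2l+|\um|+2$, the
scheme
$$
Q=\{q_1=\dots=q_l=0\}\subset{\mathbb P}(P)
$$
is non-singular of codimension $l$.\vspace{0.1cm}

Definition 1 of \cite{P17} includes the same condition for subspaces
of dimension $2l+|\um|+3$, so it implies ours by Bertini's theorem.

For a generic singularity the forms $q_i$ are a regular sequence, so
they define the tangent cone and $\mult_oX=\mu$. The blow up
$Y\to X_P$ of the point $o$ has exceptional divisor $Q$. Since $Q$ is
a non-singular Cartier divisor, $Y$ is non-singular near $Q$ and the
singularity $o\in X_P$ is isolated. The same applies to $X_\Pi$ for a
general subspace $\Pi\subset P$ of dimension $|\um|+2$.

It follows that for every $L\supset\Pi$ the complete intersection
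$X_L$ has singular locus of codimension at least
$\dim X_\Pi\geqslant3$, and so is normal and Gorenstein. Likewise the
singular locus of $X$ has codimension at least $\dim X_P\geqslant5$,
so $X$ is factorial by Grothendieck's theorem \cite{CL}.\vspace{0.1cm}

We work with pairs $(V,cI+sS)$, where $V$ is normal and Gorenstein,
$I$ is a non-zero ideal, $S$ is a Cartier divisor, and $c>0$ and $s$
are rational; $s$ may be negative. Such a pair is {\it klt} at a
point $p$ if
$$
a(F,V)-c\ord_FI-s\ord_FS>-1
$$
for every prime divisor $F$ on or over $V$ whose centre contains $p$.
Besides the theorems of Bertini and Lefschetz and basic intersection
theory \cite{Fu}, we use two standard facts.\vspace{0.1cm}

(A) {\it Inversion of adjunction} (\cite[Theorem 17.6]{Ko},
\cite[Theorem 5.50]{KM}). Suppose that $S\ni p$ is normal,
$I|_S\neq0$ and $(S,cI|_S)$ is klt at $p$. Then $(V,cI+S)$ is purely
log terminal near $p$. In particular, $(V,cI)$ is klt at $p$, and
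every exceptional divisor $F$ with centre $p$ satisfies
$$
a(F,V)-c\ord_FI>\ord_FS-1\geqslant0.
$$
(The references treat divisors. To apply them, replace $cI$ by $c/N$
times the sum of the divisors of $N>c$ general linear combinations of
generators of $I$.)\vspace{0.1cm}

(B) {\it Integrability.} Suppose that $V$ is non-singular, $I=(f,g)$
and $S=\{z=0\}$. If $|z|^{-2s}\max(|f|,|g|)^{-2c}$ is integrable near
$p$, then $(V,cI+sS)$ is klt at $p$. This is the change of variables
formula at a general point of $F$.\vspace{0.3cm}


{\bf 3. Passing to the blow up.} The plan of the proof is this. In
the present section we construct a pair on $Y$ that fails to be klt
along a subset of $Q$ of dimension at least $2l$. In Sec.~4 we show
that so large a subset contains a point where the self-intersection
has small multiplicities. In Sec.~5 we show that the pair would be
klt at that point if (\ref{main}) were false.\vspace{0.1cm}

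As $X$ is factorial, the divisors $D_1,D_2$ have equations $f_1,f_2$.
Set $I=(f_1,f_2)$. The Noether-Fano inequality is strict, so we can
fix a rational number $c$ with
\begin{equation}\label{NF}
0<c<\frac1n,\qquad c\ord_EI>a(E,X).
\end{equation}
Take $P$ general. Then $f_1,f_2$ cut out on $X_P$ a cycle $Z_P$ of
codimension two with $\mult_oZ_P=\mult_oZ$. Replacing $f_1,f_2$ by
general linear combinations, which changes neither $I$ nor $Z$, we
may assume that they vanish to the same order $\nu$ along
$Q\subset Y$. Let $D_1^+,D_2^+$ be the strict transforms on $Y$ of
the divisors $D_i|_{X_P}$, and $I^+$ the ideal sheaf generated by
their local equations.\vspace{0.1cm}

{\bf Proposition 1.} {\it The closed set $\Delta$ of points of $Q$ at
which the pair
\begin{equation}\label{pair}
(Y,\;cI^++(c\nu-1)Q)
\end{equation}
is not klt has dimension at least $2l$.}\vspace{0.1cm}

{\bf Proof.} Suppose not. A general subspace $\Pi\subset P$ of
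dimension $|\um|+2$ has codimension $2l$, so ${\mathbb P}(\Pi)$ misses
$\Delta$. The blow up $Y_\Pi$ of $o\in X_\Pi$ is cut out on $Y$ by
$2l$ general members of a free linear system. By Bertini's theorem on
a log resolution, the restriction of (\ref{pair}) to $Y_\Pi$ is klt
at every point of the exceptional divisor $Q_\Pi=Q\cap Y_\Pi$. The
adjunction formula gives
$$
a(Q_\Pi,X_\Pi)=\dim\Pi-1-|\um|=1,
$$
so this restriction is the crepant pull back of $(X_\Pi,cI|_{X_\Pi})$.
Hence the latter pair is klt at $o$. Now go up from $X_\Pi$ to $X$
through a flag of linear sections, applying (A) at each step. The
last step gives $a(E,X)>c\ord_EI$, contrary to (\ref{NF}).
Q.E.D.\vspace{0.1cm}

Next, split the self-intersection on $Y$ into its horizontal and
vertical parts:
$$
(D_1^+\circ D_2^+)=Z_h+Z_v.
$$
Here $Z_h$ is the strict transform of $Z_P$ and $Z_v$ is an effective
divisor on $Q$. Let $H$ be the hyperplane class of $Q$. Since
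$\dim Q\geqslant4$, the Lefschetz theorem gives $Z_v\sim dH$ for some
$d\geqslant0$. Intersecting the decomposition with $Q$, and using
$Q|_Q\sim-H$ and $D_i^+|_Q\sim\nu H$, we obtain the numerical
equivalence
$$
(Z_h\circ Q)\equiv mH^2,\qquad\text{where } m=\nu^2+d.
$$
The cycle $(Z_h\circ Q)$ is the projectivized tangent cone of $Z_P$,
and $\deg Q=\mu$. Therefore
\begin{equation}\label{degree}
\mult_oZ=m\mu,
\end{equation}
and our task is to show that $m>4n^2$.\vspace{0.3cm}


{\bf 4. Multiplicities on the exceptional divisor.} The next estimate
is due to Pukhlikov for $l=1$ \cite[Proposition 5]{P02}, to Cheltsov
for $a=1$, and to Suzuki in general; see \cite[Proposition 2.1 and
Remark 2.2]{Su}. The proof below is their construction of iterated
cones, written as one system of equations.\vspace{0.1cm}

{\bf Proposition 2.} {\it Let $W\equiv wH^a$ be an effective cycle of
pure codimension $a\geqslant1$ on $Q$. Then the closed set
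$\{p\in Q\mid\mult_pW>w\}$ has dimension less than $al$.}\vspace{0.1cm}

{\bf Proof.} Suppose that this set contains an irreducible subvariety
$B$ of dimension $al$. We denote affine cones in $P$ by a hat. Choose
general vectors $v_1,\dots,v_a\in P$, and for
$(y,t)\in P\oplus{\mathbb C}^a$ put
$$
y_0=y,\qquad y_j=y_{j-1}+t_jv_j\quad(j=1,\dots,a).
$$
On the projective variety $C=\{(y:t)\mid y\in\widehat B\}$ of
dimension $al+a$ consider the $al$ equations
\begin{equation}\label{cone}
\frac{q_i(y_j)-q_i(y_{j-1})}{t_j}=0,\qquad
1\leqslant i\leqslant l,\quad 1\leqslant j\leqslant a.
\end{equation}
Their left hand sides are homogeneous polynomials of positive degree.
Let $R$ be an irreducible component of the set of solutions, so that
$\dim R\geqslant a$.

On $C\cap\{t=0\}=B$ the equations become $\partial_{v_j}q_i(y)=0$.
Since $Q$ is non-singular, the sections
$(\partial_vq_1,\dots,\partial_vq_l)$, $v\in P$, generate the vector
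bundle $\bigoplus_i{\cal O}_B(\mu_i-1)$. By Bertini's theorem the
equations therefore define a finite reduced subscheme of $B$. Hence
$\dim R=a$, and $R$ meets $\{t=0\}$ transversally in $\deg R$
distinct points of $B$.

On $R$ all the vectors $y_j$ lie in $\widehat Q$, and none of them
vanishes. Indeed, if one of $y_{j-1},y_j$ is zero, then
$t_jv_j\in\widehat Q$, so $t_j=0$ and both are zero; continuing, we
would get $(y,t)=0$. Thus the linear projection $(y:t)\mapsto[y_a]$
is a finite morphism $R\to Q$. Its image $S$ has dimension $a$ and
degree at most $\deg R$, and it contains $\deg R$ distinct points of
$B$.

We claim that $S\cap\operatorname{Supp}W$ is finite. Only points of
$R$ with $t\neq0$ need to be considered. Fix $(y:t)\in C$ with
$t\neq0$, and count the tuples $(v_1,\dots,v_a)$ for which
(\ref{cone}) holds, all $y_j$ are non-zero and
$[y_a]\in\operatorname{Supp}W$. Choose the $v_j$ one after another. If
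$t_j=0$, then $v_j$ must be tangent to $\widehat Q$ at $y_{j-1}$. If
$t_j\neq0$, then choosing $v_j$ amounts to choosing
$y_j\in\widehat Q$. Either condition has codimension $l$. For the last
$j$ with $t_j\neq0$ we have $y_j=y_a$, so at that step the codimension
is $l+a$. These tuples thus have codimension at least $al+a=\dim C$
in $P^a$. Hence a general tuple occurs for only finitely many points
$(y:t)$, which proves the claim.

The local intersection number of $S$ and $W$ at a point $p\in S$ is
at least $\mult_pW$ \cite[Corollary 12.4]{Fu}. We get a contradiction:
$$
w\deg R\geqslant w\deg S=(S\cdot W)\geqslant
\sum_{p\in S\cap B}\mult_pW>w\deg R.
$$
Q.E.D.\vspace{0.1cm}

Apply Proposition 2 to $Z_v$ with $a=1$ and to $(Z_h\circ Q)$ with
$a=2$. Since $\dim\Delta\geqslant2l$, there is a point $p\in\Delta$
such that
\begin{equation}\label{point}
\mult_p(Z_h\circ Q)\leqslant m,\qquad
\mult_pZ_v\leqslant d=m-\nu^2.
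\end{equation}
\vspace{0.1cm}


{\bf 5. The resultant.} The remaining step is local. It uses only
that $Y$ and $Q$ are non-singular at $p$, and that no two of the
divisors $D_1^+,D_2^+,Q$ have a common component.\vspace{0.1cm}

{\bf Proposition 3.} {\it Set $k=\mult_p(Z_h\circ Q)$ and
$e=\mult_pZ_v$, and let $s\in{\mathbb Q}$. If
$$
\frac{c^2}{4}\,k<1\qquad\text{and}\qquad s+\frac{c^2}{4}\,e<1,
$$
then the pair $(Y,cI^++sQ)$ is klt at $p$.}\vspace{0.1cm}

{\bf Proof.} Let $f,g$ be equations of $D_1^+,D_2^+$ at $p$. If one
of them is a unit, the claim follows from $s<1$. So assume that both
vanish at $p$. Take coordinates $(x,y,z,u)$ centred at $p$, where
$u=(u_1,u_2,\dots)$ and $Q=\{z=0\}$. After a general linear change of
$(x,y,u)$ the following holds:
\begin{itemize}
\item neither $f$ nor $g$ vanishes identically on the $x$-axis;
\item inside $Q$, the $x$-axis meets $Z_v$ at $p$ with multiplicity
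$e$, and the $(x,y)$-plane meets $(Z_h\circ Q)$ at $p$ with
multiplicity $k$.
\end{itemize}
Multiplying $f$ and $g$ by units, we make them Weierstrass polynomials
in $x$. For each value of $(y,z,u)$ write
$$
f=\prod_i(x-\alpha_i),\qquad g=\prod_j(x-\beta_j),\qquad
r=\prod_{i,j}(\alpha_i-\beta_j).
$$

The resultant $r$ belongs to the ring ${\cal O}$ of holomorphic germs
in $(y,z,u)$. It is the determinant of multiplication by $g$ on the
free module ${\cal O}[x]/(f)$, a map with cokernel
${\cal O}[x]/(f,g)$. So the divisor of $r$ is $\pi_*(Z_h+Z_v)$, where
$\pi$ is the projection along the $x$-axis. The cycle $Z_v$ has degree
$e$ over $\{z=0\}$, whence
$$
r=z^eh,\qquad \operatorname{div}h=\pi_*Z_h.
$$
By the projection formula, the order of $h$ on the $y$-axis is the
intersection number at $p$ of $Z_h$ with the $(x,y)$-plane. This plane
lies in $Q$, so the number is $k$. Thus $h$ is a unit times a
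Weierstrass polynomial of degree $k$ in $y$, and
$$
|r|\geqslant{\rm const}\cdot|z|^e\delta_y^k,
$$
where $\delta_y$ is the distance from $y$ to the nearest root of that
polynomial ($\delta_y=1$ if $k=0$).

Now fix a point close to $p$ at which $fgr\neq0$. The numbers
$$
\xi_i=-\log|x-\alpha_i|,\qquad \eta_j=-\log|x-\beta_j|
$$
are positive. The largest of them is $T=-\log\delta_x$, where
$\delta_x$ is the distance from $x$ to the nearest root of $fg$. By
the triangle inequality,
$$
|\alpha_i-\beta_j|\leqslant2\exp(-\min(\xi_i,\eta_j))
\leqslant2\exp(-\xi_i\eta_j/T).
$$
Taking the product over all $i,j$ and setting $K=2^{\deg f\deg g}$,
we obtain
\begin{equation}\label{roots}
\log\frac1{|f|}\cdot\log\frac1{|g|}\leqslant
\log\frac1{\delta_x}\cdot\log\frac K{|r|}.
\end{equation}

Choose $\lambda>c^2/4$ so close to $c^2/4$ that $\lambda k<1$ and
$s+\lambda e<1$, and put $\theta=c^2/(4\lambda)<1$. By (\ref{roots})
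and the inequality of arithmetic and geometric means,
$$
c\log\frac1{\max(|f|,|g|)}\leqslant
c\sqrt{\log\frac1{\delta_x}\cdot\log\frac K{|r|}}\leqslant
\theta\log\frac1{\delta_x}+\lambda\log\frac K{|r|}.
$$
Consequently, almost everywhere near $p$,
$$
|z|^{-2s}\max(|f|,|g|)^{-2c}\leqslant{\rm const}\cdot
\delta_x^{-2\theta}\,\delta_y^{-2\lambda k}\,|z|^{-2(s+\lambda e)}.
$$
Each of the numbers $\theta$, $\lambda k$, $s+\lambda e$ is less than
1. For $\gamma<1$ the integral of $|\zeta-\alpha|^{-2\gamma}$ over the
disc $|\zeta|<1$ is bounded uniformly in $|\alpha|<1$. The roots of
$fg$ depend only on $(y,z,u)$, those of $h$ only on $(z,u)$, and the
number of roots is fixed. Integrating first in $x$, then in $y$, and
then in $z$ and $u$, we see that the right hand side is integrable.
It remains to apply (B). Q.E.D.\vspace{0.1cm}

We can now finish the proof of the theorem. Suppose that
$m\leqslant4n^2$, so that $c^2m/4<1$. Take the point $p\in\Delta$
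satisfying (\ref{point}) and put $s=c\nu-1$. Then $c^2k/4<1$ and
$$
s+\frac{c^2}{4}\,e\leqslant c\nu-1+\frac{c^2}{4}(m-\nu^2)
<c\nu-\frac{c^2\nu^2}{4}=1-\Bigl(1-\frac{c\nu}{2}\Bigr)^2\leqslant1.
$$
By Proposition 3 the pair (\ref{pair}) is klt at $p$, which
contradicts $p\in\Delta$. Therefore $m>4n^2$, and (\ref{degree}) gives
(\ref{main}). The theorem is proved.\vspace{0.1cm}

{\bf Remark 2.} For $l=1$ the theorem requires $M\geqslant\mu+3$, and
this bound is optimal for every $\mu\geqslant2$. Let
$X\subset{\mathbb C}^{\mu+3}$ be given by
$$
x_1y_1^{\mu-1}+x_2y_2^{\mu-1}+x_1^\mu+x_2^\mu
+u_1^\mu+\dots+u_{\mu-1}^\mu=0.
$$
This is a cone of dimension $\mu+2$ over a non-singular hypersurface.
Let $\Sigma$ be spanned by $x_1$, $x_2$ and all monomials of degree
$\mu+1$. Its only base point is $o$. The tangent cone of $Z$ is
$\{x_1=x_2=\sum u_i^\mu=0\}$, so $\mult_oZ=\mu$.

Give the variables $x_i$, $y_i$, $u_i$ the weights $\mu+1$, $1$, $2$,
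respectively. The lowest part of the equation has weight $2\mu$ and is
irreducible. The exceptional divisor $E$ of the weighted blow up
satisfies
$$
\ord_E\Sigma=\mu+1,\qquad a(E,X)=(4\mu+2)-1-2\mu=2\mu+1.
$$
For $n=\frac12$ the Noether-Fano inequality holds, whereas
$\mult_oZ=4n^2\mu$, so (\ref{main}) fails. For $l\geqslant2$ we make
no claim of optimality.

\end{document}
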